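\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newtheorem*{prob}{Problem}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}

\title{The algebraic degree of minimum-error discrimination\\ of pure quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Helstrom's formula gives the largest probability with which two quantum states can be told apart. Extending it to three or more states is a long-standing problem. We show that for $n\geq 3$ linearly independent pure states there is no formula in radicals for the optimal success probability or the optimal measurement. We also determine the exact algebraic degree of the optimal success probability for every $n$. The degrees begin $1,2,10,92,1236$. Their exponential generating function is the square root of an explicit series built from Chern numbers of varieties of complete collineations.
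\end{abstract}

\section{Introduction}

An \emph{ensemble of pure states} consists of unit vectors $\psi_1,\dots,\psi_n$ in a complex Hilbert space and prior probabilities $p_1,\dots,p_n>0$. A \emph{measurement} is a tuple of positive semidefinite operators $M_1,\dots,M_n$ whose sum is the identity. \emph{Minimum-error discrimination} asks for the measurement that maximizes the success probability
\[
\sum_{i=1}^n p_i\,\psi_i^*M_i\psi_i .
\]
We assume throughout that the $\psi_i$ are linearly independent. The maximum depends only on the \emph{Gram matrix} $G$, with entries $G_{ij}=\sqrt{p_ip_j}\,\psi_i^*\psi_j$, and we denote it by $P(G)$. Since $P$ is homogeneous, we drop the normalization $\tr G=1$ and let $G$ be any positive definite Hermitian matrix.

\begin{ex}\label{ex:helstrom}
For $n=2$, the formula of \cite{Helstrom} reads
\[
P(G)=\tfrac12\Big(\tr G+\sqrt{(\tr G)^2-4G_{12}G_{21}}\Big).
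\]
Thus $P(G)$ is a root of the quadratic $P^2-(\tr G)P+G_{12}G_{21}$.
\end{ex}

Optimality conditions for arbitrary ensembles were found by \cite{Holevo} and \cite{YKL}. For more than two states they have been solved only in special cases, such as symmetric ensembles \citep{Ban} and three states of a qubit \citep{HaKwon}; see the survey of \cite{BaeKwek}. This leaves the following problem.

\begin{prob}
Is there a closed formula for $P(G)$ when $n\geq 3$? If not, what is the degree of the equation that replaces Helstrom's quadratic?
\end{prob}

To make the second question precise, we treat the $n^2$ entries of $G$ as independent variables. We will see that $P$ is algebraic over the field $\cc(G)$ that they generate.

\begin{defn}
The \emph{algebraic degree} $D_n$ is the degree of the minimal polynomial of $P$ over $\cc(G)$. We put $D_0=1$.
\end{defn}

Our first result answers the first question for formulas in radicals.

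\begin{thm}\label{thm:radicals}
Let $n\geq3$. The minimal polynomial of $P$ over $\cc(G)$ has a non-solvable Galois group. Hence $P(G)$ is not given by a formula in radicals on any nonempty open set of Gram matrices. For a dense set of Gram matrices with entries in $\qq(i)$, the number $P(G)$ has degree $D_n$ over $\qq$ and is not expressible by radicals.
\end{thm}

The success probability is a polynomial in the priors and in the real coordinates of the states and the measurement. So the optimal measurement has no formula in radicals either.

The answer to the second question uses the following integers.

\begin{defn}\label{defn:nu}
Let $1\le r\le n$. In variables $x_1,\dots,x_r,z_1,\dots,z_r$, put $\delta_k=x_k-z_k$ and
\[
\gamma=\sum_{k=1}^r \frac{1}{(1+x_k)(1+z_k)}\prod_{l<k}\frac{z_l}{1+z_l}\prod_{l>k}\frac{x_l}{1+x_l}.
\]
Let $\Phi_{n,r}(x,z)$ be the sum of the $r!^2$ functions obtained from
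\[
\frac{\gamma^n}{(1-\delta_1)\prod_{k=1}^{r-1}(\delta_{k+1}-\delta_k)}\;
\prod_{k<l}\frac{(1+x_l-x_k)(1+z_k-z_l)}{(x_l-x_k)(z_k-z_l)}
\]
by permuting the $x_k$ and the $z_k$ independently. This sum is a power series, as shown in Section~\ref{sec:formula}. We define $\nu(n,r)$ to be the coefficient of $(x_1\cdots x_r)^{n-1}$ in
\[
\frac{(-1)^{n-1}}{r!}\;\Phi_{n,r}(x,x)\prod_{k}(1+x_k)^n\prod_{k\neq l}\frac{x_k-x_l}{1+x_k-x_l}.
\]
\end{defn}

\begin{thm}\label{thm:degree}
The algebraic degrees are determined by
\[
\Big(\sum_{n\geq0}D_n\frac{t^n}{n!}\Big)^2=e^t\,\Big(1+\sum_{n\geq1}\sum_{r=1}^n\nu(n,r)\frac{t^n}{n!}\Big).
\]
In particular, $D_1=1$, $D_2=2$, $D_3=10$, $D_4=92$ and $D_5=1236$.
\end{thm}

The structure of the optimum for pure states was studied by \cite{Belavkin} and \cite{Mochon}, who showed that it is the square-root measurement for a different, implicitly defined, choice of priors. The closest earlier work is that of \cite{SG14,SG16}. They wrote the optimality conditions as a polynomial system in terms of $G$, and found eight solutions of its real symmetric version for $n=3$. They judged a closed form to be out of reach, but did not prove that none exists. We know of no earlier proof of this, and of no earlier computation of $D_n$ for any $n\geq3$.

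The use of Galois theory to exclude closed forms in optimization goes back to \cite{Bajaj}, and \cite{KK} applied it to a different problem on two-mode Gaussian states. The algebraic degree of a semidefinite program with generic data was introduced by \cite{NRS} and computed in general by \cite{BR}. State discrimination is a semidefinite program, but its constraints are fixed and its cost matrices have rank one, so their formula does not apply.

In Section~\ref{sec:radicals} we derive the optimality equations and prove Theorem~\ref{thm:radicals}. Section~\ref{sec:leading} describes the leading terms of matrices of Puiseux series that commute with $GY$, for $Y$ diagonal. Section~\ref{sec:counting} uses these leading terms to turn the left side of Theorem~\ref{thm:degree} into a count of invariant subspaces. We express that count by Chern classes in Section~\ref{sec:chern}, and complete the proof of Theorem~\ref{thm:degree} in Section~\ref{sec:formula}.

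\section{The optimality equations and unsolvability by radicals}\label{sec:radicals}

We begin by identifying $D_n$ with the number of solutions of a polynomial system. In the rest of the paper, $Y$ is an invertible diagonal matrix with diagonal $y=(y_1,\dots,y_n)$, and $\diag W$ is the vector of diagonal entries of a matrix $W$.

A point with coordinates in an algebraically closed field of characteristic zero is called \emph{generic} if its coordinates are algebraically independent over $\qq$. Consider a morphism, defined over $\qq$, from a smooth irreducible variety to an affine space of the same dimension. All of its generic fibers have the same finite number of points. These points are simple, and they avoid every proper closed subset defined over $\qq$. We use these facts without further comment.

The system in the next proposition is equivalent to that of \cite{SG16}.

\begin{prop}\label{prop:system}
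For generic $G$, the system
\begin{equation}\tag{A}
W^2=GY,\qquad \diag W=y
\end{equation}
has exactly $D_n$ solutions $(W,Y)$. The roots of the minimal polynomial of $P$ are the values of $\tr W$, and $W$ is a rational function of $G$ and $\tr W$.
\end{prop}

\begin{proof}
With $Z=WY^{-1}$, the system becomes $G=ZYZ$ and $Z_{ii}=1$. For invertible $G$, its solutions are therefore the critical points of
\begin{equation}\label{eq:dual}
Z\mapsto\tr(GZ^{-1})\qquad\text{on}\qquad\{Z:Z_{11}=\dots=Z_{nn}=1\}.
\end{equation}

Let $G$ be positive definite. Among positive definite $Z$, the function \eqref{eq:dual} attains a minimum, since it tends to infinity at the boundary of this bounded set. At the minimum, $Y=Z^{-1}GZ^{-1}$ is diagonal and positive. We may assume that the states span the Hilbert space. Let $F$ be the matrix with columns $\sqrt{p_i}\,\psi_i$, so that $G=F^*F$. The matrix $FZ^{-1}Y^{-1/2}$ is unitary, and the measurement along its columns has success probability $\sum_i|(ZY^{1/2})_{ii}|^2=\tr Y$. On the other hand, $Z_{ii}=1$ gives $Z^{-1}\succeq e_ie_i^*$, so $FZ^{-1}F^*\succeq p_i\psi_i\psi_i^*$ for all $i$. Hence no measurement does better than $\tr(GZ^{-1})=\tr Y$. This proves $P(G)=\tr Y=\tr W$.

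Positive definite matrices are Zariski dense, so the rational map $W\mapsto G$ defined by (A) is dominant, and $\cc(W)$ is a finite extension of $\cc(G)$. It remains to show that $P=\tr W$ generates this extension. Differentiating $G=ZYZ$ gives
\[
\tr(Z^{-1}dG)=2\tr(Y\,dZ)+\tr(Z\,dY)=dP .
\]
So the entries of $Z^{-1}$ are the partial derivatives of $P$, and these lie in $\cc(G,P)$. Then so do the entries of $Y$ and $W$.
\end{proof}

To prove Theorem~\ref{thm:radicals}, we construct a solution near $G=I$ whose leading term satisfies an unsolvable quintic.

\begin{proof}[Proof of Theorem \ref{thm:radicals}]
Let $\mathbf 1$ be the all-ones vector, and put $R=I-\frac2n\mathbf 1\mathbf 1^T$ and $\mu=1-\frac2n\neq0$. Then $R^2=I$, and $W=\mu R$, $Y=\mu^2I$ solves (A) for $G=I$. The corresponding critical point of \eqref{eq:dual} is $Z_0=R/\mu$.

We claim that the Hessian at $Z_0$ is degenerate only along the orbit of $Z_0$ under conjugation by diagonal matrices. The linearization of (A) is $\mu(R\dot W+\dot WR)=\dot Y$ and $\diag\dot W=\dot y$. The first equation shows that $\dot Y$ commutes with $R$, so $\dot Y=cI$. Then $\dot W=\frac{c}{2\mu}R+N$, where $N$ anticommutes with $R$ and so has trace zero. The second equation gives $N_{ii}=c/2$, hence $c=0$. A matrix that anticommutes with $R$ has the form $v\mathbf 1^T+\mathbf 1w^T$, and its diagonal vanishes only if $w=-v$. So $\dot W$ is the commutator of a diagonal matrix with $R$, as claimed.

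Now let $k=\cc(b)$ and work over $k((\eps))$. Take $G=I+\eps M$, where $M$ is defined by
\[
\sum_{i,j}M_{ij}\frac{t_j}{t_i}=g(t):=s+\frac1s+bq+\frac1q+\frac1{sq}+\sum_{j\geq4}\Big(\frac{t_j}{t_1}+\frac{t_1}{t_j}\Big),
\qquad s=\frac{t_2}{t_1},\quad q=\frac{t_3}{t_2}.
\]
Write $Z=TZ'T^{-1}$, where $T$ is diagonal with entries $t_1=1,t_2,\dots,t_n$, and $Z'$ has the same diagonal and first row as $Z_0$. In these coordinates \eqref{eq:dual} equals $\tr(Z'^{-1})+\eps\tr(MTZ'^{-1}T^{-1})$. At $Z'=Z_0$, the coefficient of $\eps$ is $-\frac{2\mu}{n}g(t)$.

The critical equations of $g$ are $t_j^2=1$ for $j\geq4$, together with $q=1/(s^2-1)$ and
\begin{equation}\label{eq:quintic}
(s-1)^2(s+1)^3=bs .
\end{equation}
This quintic is irreducible over $k$. Its monodromy around $b=0$ has cycle type $(2,3)$, so its Galois group contains a transposition and equals $S_5$. A root $\xi$ gives a nondegenerate critical point $t^*$ of $g$ over $k(\xi)$.

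In the critical equations of \eqref{eq:dual}, divide the derivatives with respect to the $t_j$ by $\eps$. Modulo $\eps$, the point $(Z_0,t^*)$ solves the resulting system. The Jacobian there is block triangular, and it is invertible by the claim. Hensel's lemma gives a simple solution of (A) whose coordinates generate $k(\xi)((\eps))$ over $k((\eps))$. The Galois closure of this extension has group $S_5$.

By Zariski's main theorem, a simple solution is a point of the normalization of the space of matrices $G$ in $\cc(W)$. So $S_5$ is a quotient of a decomposition subgroup of the Galois group of the normal closure of $\cc(W)/\cc(G)$. This group is therefore not solvable, and by Proposition~\ref{prop:system} it is the Galois group of $P$. Since the minimal polynomial is irreducible, none of its roots lies in a radical extension.

Finally, use the $n^2$ real coordinates of a Hermitian matrix as parameters. By Hilbert's irreducibility theorem \citep[Chapter 3]{Serre}, the rational parameter values that preserve the Galois group over $\qq(i)$ are dense in $\mathbb R^{n^2}$. As $P(G)$ is real, it has the same degree over $\qq$ as over $\qq(i)$.
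\end{proof}

\section{Leading terms of matrices commuting with $GY$}\label{sec:leading}

We will count solutions over Puiseux series by sorting them according to their leading terms, as in the polyhedral method of \cite{HS}. Our systems do not have generic coefficients, so we must determine directly which leading terms occur. The two lemmas of this section do this.

Let $K$ be the field of complex Puiseux series in $\eps$, with its non-archimedean absolute value, so that $|\eps|<1$. The norm $\|M\|$ of a matrix is the largest absolute value of an entry. We call $M$ \emph{integral} if $\|M\|\le1$. Its \emph{reduction} is then the complex matrix obtained by setting $\eps=0$.

\begin{defn}
Let $G$ be a generic complex matrix, and let $Y$ have entries in $K$. The \emph{levels} of $Y$ are the maximal subsets $J_1,\dots,J_m$ of $[n]$ on which $|y_i|$ is constant, listed in decreasing order of $|y_i|$. For a level $J$ we use the following notation.
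\begin{itemize}
\item $\eta_J$ is the power of $\eps$ with $|\eta_J|=|y_i|$ for $i\in J$.
\item $\bar Y_J$ is the reduction of $Y_{JJ}/\eta_J$, and $\bar y_J$ is its diagonal.
\item $G_J=G_{JJ}-G_{JI}G_{II}^{-1}G_{IJ}$, where $I$ is the union of the earlier levels.
\item $\bar X_J=G_J\bar Y_J$.
\end{itemize}
\end{defn}

The Schur complements $G_J$ are again generic. The first lemma is a variant of the Newton--Hodge decomposition of \cite{Katz}, with an added estimate for diagonal entries.

\begin{lem}\label{lem:split}
Let $X=GY$. There is a matrix $S$ with the following properties.
\begin{enumerate}[i)]
\item $S^{-1}XS$ is block diagonal, with one block $X_J$ for each level. The matrix $X_J/\eta_J$ is integral and reduces to the invertible matrix $\bar X_J$.
\item The $(i,j)$ entries of $S$ and $S^{-1}$ have absolute value at most $\min(1,|y_j/y_i|)$.
\item If $W$ commutes with $X$, then $S^{-1}WS$ is block diagonal, with blocks $W_J$. Suppose that $\rho>0$ and $-1<\alpha<1$ satisfy $\|W_J\|\le\rho|\eta_J|^\alpha$ for all $J$. Then
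\[
|W_{ii}-(W_J)_{ii}|<\rho|\eta_J|^\alpha\qquad\text{for all $J$ and all $i\in J$.}
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $I=J_1\cup\dots\cup J_a$ and $k=|I|$. The exterior power $\wedge^kX/\prod_{i\in I}y_i$ is integral. Its reduction has a single nonzero column, namely column $I$ of $\wedge^kG$, whose diagonal entry is $\det G_{II}\ne0$. So $\wedge^kX$ has a simple eigenvalue that exceeds all others in absolute value, and $X$ has $k$ eigenvalues that exceed its other $n-k$. Let $K^n=V\oplus V'$ be the corresponding decomposition into invariant subspaces, and let $\Pi_a$ be the projection onto $V$ along $V'$.

The right and left eigenvectors of $\wedge^kX$ show that $V$ reduces to $G\cc^I$ and $V'$ reduces to $\cc^{[n]\setminus I}$. These subspaces are complementary. Hence $\Pi_a$ is integral, with reduction of the form $\left(\begin{smallmatrix}1&0\\ *&0\end{smallmatrix}\right)$. The same argument applies to $G^TY=(YXY^{-1})^T$. It shows that $Y\Pi_aY^{-1}$ is integral, with reduction of the form $\left(\begin{smallmatrix}1&*\\ 0&0\end{smallmatrix}\right)$.

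Let $E_a$ be the coordinate projection onto $K^{J_a}$. Put $\Pi_0=0$ and $S=\sum_a(\Pi_a-\Pi_{a-1})E_a$. Then $S$ reduces to a block lower unitriangular matrix, and $YSY^{-1}$ reduces to a block upper unitriangular matrix. Both have integral inverses, which proves ii).

The columns of $S$ indexed by $J_a$ form a basis of the image of $\Pi_a-\Pi_{a-1}$. So $S^{-1}WS$ is block diagonal whenever $W$ commutes with $X$. In particular, the integral matrix $S^{-1}XSY^{-1}=S^{-1}G\,(YSY^{-1})$ is block diagonal. By uniqueness of the block LDU factorization of $G$, its blocks reduce to the $G_J$. This proves i).

For iii), expand $W_{ii}$ using $W=S(\bigoplus_LW_L)S^{-1}$. The diagonal blocks of $S$ and $S^{-1}$ reduce to the identity, so the contribution of $L=J$ differs from $(W_J)_{ii}$ by less than $\rho|\eta_J|^\alpha$. By ii), the contribution of $L\ne J$ has absolute value at most
\[
\min\big(|\eta_L/\eta_J|,\,|\eta_J/\eta_L|\big)\cdot\rho|\eta_L|^\alpha<\rho|\eta_J|^\alpha .\qedhere
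\]
\end{proof}

The second lemma lists complex matrices that cannot occur as leading terms. We apply it to each level, with $G_J$ in place of $G$.

\begin{lem}\label{lem:forbidden}
Let $(G,u)\in\cc^{m\times m}\times\cc^m$ be generic. There are no complex matrices $Y$ and $N\neq0$ such that $N$ commutes with $X=GY$ and one of the following holds:
\begin{enumerate}[i)]
\item $N^2=0$, and $\diag N$ is a multiple, possibly zero, of $u$, of $y$, or of $(u_iy_i)_i$;
\item $N^2=X$ or $N^2=X^{-1}$, and $\diag N=0$;
\item $N^2=XN$ and $\diag N=y$.
\end{enumerate}
\end{lem}

\begin{proof}
In case ii), the pairs $(N,Y)$ depend on $m^2$ parameters, and $G=N^{\pm2}Y^{-1}$ is invariant under $(N,Y)\mapsto(cN,c^{\pm2}Y)$. So $G$ is not generic.

In case iii), $R=X^{-1}N$ is idempotent. The commuting pairs $(X,R)$ with $R$ in a fixed conjugacy class form a variety of dimension $m^2$. Such a pair determines $Y$, and $G=XY^{-1}$ does not change when $X$ is scaled. Again $G$ is not generic.

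In case i), $\diag N$ is not a nonzero multiple of $u$, since $\tr N=0$. If it is a nonzero multiple of $y$ or $(u_iy_i)_i$, we scale $N$ so that the multiple is $1$. Then $(X,N,u)$ determines $Y$, and the preceding count applies to the simultaneous scaling of $X$ and $N$.

There remains the case $N^2=0$, $\diag N=0$. Suppose that the triples $(G,Y,N)$ of this kind, with $N$ of a fixed positive rank, dominate the space of matrices $G$. Choose a smooth point at which $dG$ is surjective. The matrix $M=X^{-1}N$ has square zero and fixed rank, so it moves in one conjugacy class. It commutes with $X$, hence $\tr(X\,dM)=0$. Since $\tr(XM)=\tr N=0$, we obtain
\[
0=\tr(M\,dX)=\tr(YM\,dG)+\sum_iN_{ii}\frac{dy_i}{y_i}=\tr(YM\,dG).
\]
This forces $M=0$, a contradiction.
\end{proof}

\section{Counting solutions by their leading terms}\label{sec:counting}

In this section we compare (A) with two auxiliary systems. Fix a generic complex pair $(G,u)$, write $X=GY$, and consider
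\begin{align}
W^2&=X, & \diag W&=u, \tag{A$'$}\\
W^2&=XW=WX, & \diag W&=y+u. \tag{B}
\end{align}

\begin{defn}
Let $D'_n$ be the number of solutions $(W,Y)$ of (A$'$), with $D_0'=1$. For $0\le r\le n$, let $\tau(n,r)$ be the number of solutions of (B) in which $W$ has rank $r$.
\end{defn}

System (A$'$) is a generic fiber of a map $(W,Y)\mapsto(G,u)$. In (B), the matrix $R=X^{-1}W$ is an idempotent commuting with $X$. For each rank, the triples $(X,R,Y)$ form a smooth irreducible variety of dimension $n^2+n$, and (B) is a generic fiber of its map to $(G,u)$. So both systems have finitely many solutions, all simple. Moreover, $X$ has distinct eigenvalues at every solution of (B).

In the proofs below, $\varrho$ denotes the power of $\eps$ with absolute value $\rho$.

\begin{prop}\label{prop:equal}
We have $D'_n=D_n$.
\end{prop}

\begin{proof}
Consider the map $(W,Y,\theta)\mapsto(G,u,\theta)$ given by $G=W^2Y^{-1}$ and $u_i=W_{ii}/y_i+\theta(W^{-1})_{ii}$. The points $(G,u,\eps)$ and $(G,u/\eps,1/\eps)$ are generic. Hence the two systems
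\begin{align}
W^2&=X, & W_{ii}/y_i+\eps(W^{-1})_{ii}&=u_i,\label{eq:left}\\
W^2&=X, & \eps W_{ii}/y_i+(W^{-1})_{ii}&=u_i\label{eq:right}
\end{align}
have the same number of solutions over $K$.

Take a solution of either system, and put $\rho=\max_J\|W_J\|\,|\eta_J|^{-1/2}$. Since $W_J^2=X_J$, we have $\rho\geq1$. Let $N_J$ be the reduction of $W_J/(\varrho\eta_J^{1/2})$. Since $W_J^{-1}=X_J^{-1}W_J$, the matrix $\eta_J^{1/2}W_J^{-1}/\varrho$ is integral and reduces to $N'_J=\bar X_J^{-1}N_J$. Both $N_J$ and $N_J'$ commute with $\bar X_J$.

Multiply the equations with $i\in J$ by $\eta_J^{1/2}/\varrho$. Apply Lemma~\ref{lem:split} to $W$ with $\alpha=1/2$ and to $W^{-1}$ with $\alpha=-1/2$. It follows that $\eta_J^{1/2}/\varrho$ is integral. If $\kappa_J$ is its reduction, then
\[
(N_J)_{ii}=\kappa_Ju_i(\bar y_J)_i\quad\text{for \eqref{eq:left}},\qquad (N'_J)_{ii}=\kappa_Ju_i\quad\text{for \eqref{eq:right}}.
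\]
If $\rho>1$, then at a level where the maximum is attained, $N_J$ and $N'_J$ are nonzero and have square zero. This contradicts Lemma~\ref{lem:forbidden}~i). So $\rho=1$, and $N_J^2=\bar X_J$ and $N_J'^2=\bar X_J^{-1}$ for all $J$. By Lemma~\ref{lem:forbidden}~ii), every $\kappa_J$ is nonzero. Thus there is one level, and $W^{\pm1}$ and $Y^{\pm1}$ are integral.

At $\eps=0$, system \eqref{eq:left} becomes (A) after the substitution $y_i\mapsto y_i/u_i$, which rescales the columns of $G$. System \eqref{eq:right} becomes (A$'$) for the inverse transposes of $W$, $Y$ and $G$. Their solutions are simple, so each lifts uniquely by Hensel's lemma.
\end{proof}

The next proposition is the origin of the square in Theorem~\ref{thm:degree}.

\begin{prop}\label{prop:convolution}
For $n\geq1$, we have $\displaystyle\sum_{j=0}^n\binom njD_jD'_{n-j}=\sum_{r=0}^n\tau(n,r)$.
\end{prop}

\begin{proof}
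The equation $W^2=X(I+W)$ forces $I+W$ to be invertible, and hence $W$ to commute with $X$. Together with $\diag W=y+u$, it therefore describes a fiber of a map $(W,Y)\mapsto(G,u)$. We take the fibers over the generic points $(\eps G,\eps^2u)$ and $(G,u/\eps)$. After scaling $(W,Y)$ by a power of $\eps$, they become
\begin{align}
W^2&=X(I+\eps W), & \diag W&=y+\eps u,\label{eq:first}\\
W^2&=X(\eps I+W), & \diag W&=y+u.\label{eq:second}
\end{align}
These systems have the same number of solutions over $K$. We count the solutions of each.

\smallskip
\emph{Solutions of \eqref{eq:first}.} First put $\rho=\max_J\|W_J\|$, and suppose that $\rho>1$. Lemma~\ref{lem:split} with $\alpha=0$ gives $|W_{ii}|\le\rho$, so $|y_i|\le\rho$. At a level where the maximum is attained, $W_J/\varrho$ reduces to a nonzero matrix of square zero whose diagonal is a multiple of $\bar y_J$. This contradicts Lemma~\ref{lem:forbidden}~i). So all $W_J$ and all $y_i$ are integral, and $\|W_J^2\|=|\eta_J|$.

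Now put $\rho=\max_J\|W_J\|\,|\eta_J|^{-1/2}\geq1$, and let $N_J$ be the reduction of $W_J/(\varrho\eta_J^{1/2})$. By Lemma~\ref{lem:split} with $\alpha=1/2$, the element
\begin{equation}\label{eq:diag}
\frac{y_i}{\varrho\eta_J^{1/2}}+\frac{\eps u_i}{\varrho\eta_J^{1/2}}
\end{equation}
is integral for $i\in J$ and reduces to $(N_J)_{ii}$. If $\rho>1$, its first term reduces to zero, so $\diag N_J$ is a multiple of $(u_i)_{i\in J}$. This again contradicts Lemma~\ref{lem:forbidden}~i). Hence $\rho=1$, and $N_J^2=\bar X_J$ for all $J$. Integrality of \eqref{eq:diag} gives $|\eps|^2\le|\eta_J|\le1$. If both inequalities were strict, then $\diag N_J=0$, which Lemma~\ref{lem:forbidden}~ii) excludes.

So $[n]$ splits into a level $J$ with $\eta=1$ and its complement with $\eta=\eps^2$, either of which may be empty. By Lemma~\ref{lem:split}~ii), we can write
\[
W=\begin{pmatrix}W_1&\eps^2W_2\\ W_3&\eps W_4\end{pmatrix},\qquad
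Y=\begin{pmatrix}Y_1&0\\0&\eps^2Y_2\end{pmatrix},
\]
where $W_1,\dots,W_4,Y_1^{\pm1},Y_2^{\pm1}$ are integral. In \eqref{eq:first}, divide the second block column of the matrix equation by $\eps^2$, and divide the diagonal equations outside $J$ by $\eps$. With $G$ partitioned in the same way, the reduced system is
\begin{gather*}
W_1^2=G_{11}Y_1,\quad W_1W_2=G_{12}Y_2,\quad W_3W_1=G_{21}Y_1,\quad W_4^2+W_3W_2=G_{22}Y_2,\\
\diag W_1=\diag Y_1,\qquad \diag W_4=(u_i)_{i\notin J}.
\end{gather*}
The second and third equations determine $W_2$ and $W_3$. The fourth then becomes
\[
W_4^2=(G_{22}-G_{21}G_{11}^{-1}G_{12})Y_2 .
\]
What remains is (A) on $J$ and (A$'$) on its complement. This has $D_{|J|}D'_{n-|J|}$ simple solutions, and each lifts uniquely by Hensel's lemma. Summing over $J$ gives the left side of the proposition.

\smallskip
\emph{Solutions of \eqref{eq:second}.} Put $\rho=\max_J\|W_J\|$, and suppose that $\rho>1$. As before, $|y_i|\le\rho$. At a level where the maximum is attained, let $N\neq0$ be the reduction of $W_J/\varrho$, and let $\kappa\in\{0,1\}$ be that of $\eta_J/\varrho$. Then $N^2=\kappa\bar X_JN$ and $\diag N=\kappa\bar y_J$, which contradicts part i) or iii) of Lemma~\ref{lem:forbidden}. So all $W_J$ and all $y_i$ are integral. If $|\eta_J|<1$, then $W_J$ reduces to a matrix of square zero with trace $\sum_{i\in J}u_i\neq0$, which is impossible. Thus there is one level, and the solution reduces to a solution $(\bar W,\bar Y)$ of (B).

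Conversely, fix a solution $(\bar W,\bar Y)$ of (B). Near $\bar Y$, the matrix $X$ has distinct nonzero eigenvalues $\lambda_k$. The first equation of \eqref{eq:second} says that $W$ is diagonal in the eigenbasis of $X$, with entries satisfying $w_k^2=\lambda_k(\eps+w_k)$. These quadratics have simple roots at $\eps=0$. So $\bar W$ selects one root of each, and $W$ becomes a power series in $\eps$ and $Y-\bar Y$. The $n$ diagonal equations have invertible Jacobian in $y$, because the solution of (B) is simple. Hence it lifts uniquely.
\end{proof}

\section{Invariant subspaces and complete collineations}\label{sec:chern}

It remains to compute $\tau(n,r)$. Clearly $\tau(n,0)=1$, so we assume $r\geq1$. We first interpret the solutions of (B) as critical points on the variety
\[
\cw=\{(Y,U):U\in\Gr(r,n),\ GYU=U\}.
\]
Let $f=\tr(GY|_U)-\sum_iy_i$, which is a regular function on $\cw$.

\begin{lem}\label{lem:critical}
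The variety $\cw$ is smooth. The form $df-\sum_iu_i\,dy_i/y_i$ has exactly $\tau(n,r)$ zeros on $\cw$, all simple.
\end{lem}

\begin{proof}
The pairs $(X,U)$ with $X$ invertible and $XU=U$ form a smooth variety, and $\cw$ is the preimage in it of a generic translate of the diagonal torus of $GL_n$. So $\cw$ is smooth by Kleiman's transversality theorem. By Lagrange multipliers, $(Y,U)$ is a zero if and only if there is a matrix $R$ such that
\[
d\tr(X|_U)=\tr(R\,dX)\ \text{ on the variety of pairs},\qquad \tr(RG\,dY)=\sum_i\Big(1+\frac{u_i}{y_i}\Big)dy_i .
\]
The tangent space of the variety of pairs is spanned by the directions that fix $U$ and the directions of conjugation. On the former, the first condition says that $R$ is a projection onto $U$. On the latter, it says that $R$ commutes with $X$. The second condition says that $\diag(RX)=y+u$. So the conditions hold exactly when $W=RX$ is a solution of (B) with image $U$.

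At such a point $X$ has distinct eigenvalues. Hence $U$ determines $R$, the $y_i$ are local coordinates on $\cw$, and the form equals $\sum_i(W_{ii}-y_i-u_i)\,dy_i/y_i$ nearby. The zero is simple because the solution of (B) is.
\end{proof}

We count these zeros with logarithmic Chern classes, following \cite{CHKS} and \cite{Huh}. The compactification that we need is built from complete collineations, for which see \cite{DP} and \cite{Thaddeus}.

Let $E'$ and $E$ be vector spaces of dimension $r$. The \emph{variety of complete collineations} is a smooth projective equivariant compactification of the space of isomorphisms $\Lambda:E'\to E$ up to scale. It is covered by $r!^2$ affine spaces, obtained by permuting rows and columns in the chart
\begin{equation}\label{eq:chart}
\Lambda=g\cdot\mathrm{Diag}(1,t_1,t_1t_2,\dots,t_1\cdots t_{r-1})\cdot g'.
\end{equation}
Here $g$ is lower unitriangular, $g'$ is upper unitriangular, and the boundary is $t_1\cdots t_{r-1}=0$.

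The graphs of the maps $c\Lambda$, with $c\in\cc^*$, form a curve in $\Gr(r,E'\oplus E)$. Taking the closure of this family gives a flat family of reduced chains of lines over the variety of complete collineations. In the chart \eqref{eq:chart}, after removing $g$ and $g'$, it is the closure of the points with slopes $(c,ct_1,ct_1t_2,\dots)\in(\pp^1)^r$. Its fiber over the origin consists of the $r$ lines
\begin{equation}\label{eq:chain}
(\infty,\dots,\infty,*,0,\dots,0).
\end{equation}

\begin{defn}
Let $E$ be the dual of the tautological bundle on $\Gr(r,n)$. We apply these constructions fiberwise, with $E'=E$.
\begin{itemize}
\item $B\to\Gr(r,n)$ is the bundle of complete collineations, and $T_B^{\log}$ is its logarithmic tangent bundle.
\item $\mathcal L$ is the line bundle on $B$ spanned by $\Lambda$, and $h=-c_1(\mathcal L)$.
\item $\pi:C\to B$ is the family of chains, and $Q$ is the universal rank $r$ quotient of $E\oplus E$ on $C$.
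\item $\Gamma=\pi_*\big(c_r(Q)/c(Q)\big)$ and $\beta=c_r(E)/c(E)$.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:chern}
We have $\displaystyle\tau(n,r)=(-1)^{n-1}\int_B\frac{c(T_B^{\log})\,(\Gamma-\beta)^n}{1+h}$.
\end{prop}

\begin{proof}
\emph{Step 1: the ambient space.} Let $A^\circ$ be the space of triples $(U,\Lambda,y)$ with $\Lambda\in GL(U^*)$ and $y\in(\cc^*)^n$, modulo simultaneous scaling of $\Lambda$ and $y$. Write $C^n$ for the $n$-fold fiber product over $B$, which is irreducible by flatness. The graphs of the maps $\Lambda/y_i$ and the point $[\Lambda:y_1:\dots:y_n]$ embed $A^\circ$ in
\[
C^n\times_B\pp(\mathcal L\oplus\co^n).
\]
Let $A_0$ be its closure, and let $H$ be the hyperplane class of the last factor.

The fiber of $A_0$ over $\Gr(r,n)$ is an equivariant compactification of the group $(GL_r\times(\cc^*)^n)/\cc^*$. An equivariant resolution of this fiber gives a smooth complete variety $A\to A_0$ containing $A^\circ$. Over the chart \eqref{eq:chart}, the resolved fiber is the product of the two unitriangular groups with a smooth toric variety, and its map to the $t_k$ is toric. Hence $A\setminus A^\circ$ has simple normal crossings, and $T_A^{\log}$ is an extension of the pullback of $T_B^{\log}$ by a trivial bundle. In particular, $c(T_A^{\log})=c(T_B^{\log})$.

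\smallskip
\emph{Step 2: the compactification of $\cw/\cc^*$.} Let $v_i'$ and $v_i$ be the sections of $E$ given by the $i$th rows of $G^{-1}$ and $I$. The equations $\Lambda v_i'=y_iv_i$ hold for all $i$ exactly when $GYU=U$ and $\Lambda$ is the transpose of $GY|_U$. They say that $(v'_i,v_i)$ lies in the graph of $\Lambda/y_i$. So $\cw/\cc^*$ is the zero locus in $A^\circ$ of a section of $Q_1\oplus\dots\oplus Q_n$, where $Q_i$ is pulled back from the $i$th factor of $C^n$.

Any pair of $n\times n$ matrices gives a section in the same way, and these sections generate the bundle. A general pair can be moved to the form $(G^{-1},I)$ by the action of $GL_n$. By Bertini's theorem, the zero locus $\overline\cw\subset A$ is smooth of dimension $n-1$ and transverse to all boundary strata. In particular, $\cw/\cc^*$ is dense in it.

The functions $\tr\Lambda$ and $y_i$ are sections of $\co(H)$. On $\cw$, the operator norm of $\Lambda$ is at most a constant times $\max_i|y_i|$, so the $y_i$ have no common zero on $\overline\cw$. Rescaling the columns of $G$ is equivalent to rescaling the $y_i$. We may therefore regard $f=\tr\Lambda-\sum_iy_i$ as a general member of a base point free linear system. By Bertini's theorem again, the boundary of $\overline\cw$ and the divisor $f=0$ together form a divisor $\partial$ with simple normal crossings.

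\smallskip
\emph{Step 3: the number of zeros.} Along an orbit of $\cc^*$ in $\cw$, the form in Lemma~\ref{lem:critical} vanishes exactly where $f=\sum_iu_i$. So its zeros correspond to those of
\[
\omega=\sum_iu_i\,d\log(f/y_i)
\]
on $\overline\cw\setminus\partial$, and these are simple as well. The residue of $\omega$ along $f=0$ is $\sum_iu_i\ne0$. Along a boundary component it is $\sum_iu_i\ord(f/y_i)$. The orders of the $y_i$ there are not all equal, because $\cw/\cc^*$ is proper over $(\cc^*)^n/\cc^*$. As $u$ is generic, this residue is also nonzero. Thus $\omega$, as a section of $\Omega^1(\log\partial)$, has no zeros on $\partial$, and
\begin{equation}\label{eq:tauA}
\tau(n,r)=\int_{\overline\cw}c_{n-1}\big(\Omega^1(\log\partial)\big)
=(-1)^{n-1}\int_{A_0}\frac{c(T_B^{\log})}{1+H}\prod_{i=1}^n\frac{c_r(Q_i)}{c(Q_i)} .
\end{equation}

\smallskip
\emph{Step 4: pushing forward to $B$.} The first slope defines a map $C\to\pp(\mathcal L\oplus\co)$ that sends the graph of $\Lambda/y$ to $[\Lambda:y]$. The preimage of $[0:1]$ is the section $\Delta\subset C$ on which the graph is $E\oplus0$. There we have $Q\cong E$. The quotient line bundle of $\mathcal L\oplus\co$ pulls back to $\co(\Delta)$.

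The condition that $(\Lambda,y_i)$ lies on the line given by the $i$th factor of $C^n$ is therefore the vanishing of a section of $\co(H+\Delta_i)$. Where $\Lambda\ne0$, the common zero scheme of these $n$ sections is isomorphic to $(C\setminus\Delta)^n$. Where $\Lambda=0$, for each $i$ either $y_i=0$ or the $i$th point lies on $\Delta$, and this locus has smaller dimension. Hence $[A_0]=\prod_i(H+\Delta_i)$.

By the projective bundle formula, the pushforward of $[A_0]/(1+H)$ to $C^n$ is the sum of the residues at $H=0$ and $H=h$ of
\[
\frac{\prod_i(H+\Delta_i)}{(1+H)(H-h)H^n}.
\]
This sum is minus the residue at $H=-1$, so it equals $\prod_i(1-\Delta_i)/(1+h)$. Finally,
\[
\pi_*\big((1-\Delta)\,c_r(Q)/c(Q)\big)=\Gamma-\beta .
\]
Applying this to each factor of $C^n$ in \eqref{eq:tauA} proves the proposition.
\end{proof}

\section{The degree formula and its first values}\label{sec:formula}

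We now evaluate the integral in Proposition~\ref{prop:chern} by localization and combine it with the results of Section~\ref{sec:counting}.

\begin{prop}\label{prop:nu}
For $1\le r\le n$, we have $\displaystyle\tau(n,r)=\sum_{m=r}^n\binom nm\nu(m,r)$.
\end{prop}

\begin{proof}
The subvariety $\Gr(r,m)\subset\Gr(r,n)$ is the transverse zero locus of $n-m$ sections of $E$. So $c(T_{\Gr(r,n)})\beta^{n-m}$ is the pushforward of $c(T_{\Gr(r,m)})$, and it vanishes for $m<r$. After expanding $(\Gamma-\beta)^n$ in Proposition~\ref{prop:chern}, it suffices to show for all $n\geq r$ that
\begin{equation}\label{eq:nu}
\nu(n,r)=(-1)^{n-1}\int_B\frac{c(T_B^{\log})\,\Gamma^n}{1+h}.
\end{equation}

We first integrate over a fiber of $B\to\Gr(r,n)$. Let a torus act on $E$ with weights $x_k$ and on $E'$ with weights $z_k$. Its fixed points are the origins of the $r!^2$ charts. At the origin of \eqref{eq:chart}, the tangent weights are $x_l-x_k$ and $z_k-z_l$ for $k<l$, and $\delta_{k+1}-\delta_k$ for $k<r$. In the logarithmic tangent bundle, the last $r-1$ weights are replaced by zero. The class $h$ restricts to $-\delta_1$.

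On the $k$th line of \eqref{eq:chain}, $Q$ is the sum of constant lines of weights $z_1,\dots,z_{k-1},x_{k+1},\dots,x_r$ and the quotient line bundle of that $\pp^1$. The integral of $c_1/(1+c_1)$ for this line bundle is
\[
\frac{1}{x_k-z_k}\Big(\frac{x_k}{1+x_k}-\frac{z_k}{1+z_k}\Big)=\frac1{(1+x_k)(1+z_k)}.
\]
Since $\pi$ is flat, $\Gamma$ restricts to the function $\gamma$ of Definition~\ref{defn:nu}. By the localization formula of \cite{AB}, the equivariant integral over the fiber is $\Phi_{n,r}(x,z)$. In particular, $\Phi_{n,r}$ is a power series.

The integral in \eqref{eq:nu} is now that of $c(T_{\Gr(r,n)})\,\Phi_{n,r}(x,x)$ over $\Gr(r,n)$, where the $x_k$ are the Chern roots of $E$. We have
\[
c(T_{\Gr(r,n)})=\frac{\prod_k(1+x_k)^n}{\prod_{k\ne l}(1+x_k-x_l)} .
\]
The integral of a symmetric series $\phi(x)$ over $\Gr(r,n)$ is the coefficient of $(x_1\cdots x_r)^{n-1}$ in $\frac1{r!}\phi(x)\prod_{k\ne l}(x_k-x_l)$. This proves \eqref{eq:nu}.
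\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
By Propositions~\ref{prop:equal}, \ref{prop:convolution} and \ref{prop:nu},
\begin{equation}\label{eq:recursion}
\sum_{j=0}^n\binom njD_jD_{n-j}=\sum_{r=0}^n\tau(n,r)=1+\sum_{m=1}^n\binom nm\sum_{r=1}^m\nu(m,r).
\end{equation}
The outer expressions are the coefficients of $t^n/n!$ on the two sides of the stated identity. The first values are computed in Example~\ref{ex:values}.
\end{proof}

\begin{ex}\label{ex:values}
The substitution $W\mapsto X-W$ in (B), followed by a rescaling of the $y_i$, gives (B) for another generic pair. Hence $\tau(n,r)=\tau(n,n-r)$, and for $n\le5$ we need only $r=1$ and $r=2$.

For $r=1$ we have $\Phi_{n,1}(x,x)=(1+x)^{-2n}$, so $\nu(n,1)=\binom{2n-2}{n-1}$. For $r=2$, put $d=x_2-x_1$ and $a=x_1+x_2+2x_1x_2$. Then $(1+x_1)^{2n}(1+x_2)^{2n}\,\Phi_{n,2}(x,x)$ equals
\[
\frac{(1+d)(a+d)^n-(1-d)(a-d)^n}{2d^3}-\frac{(1+d^2)(a+d^2)^n+n(1-d^2)(a+d^2)^{n-1}}{d^2}.
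\]
Extracting coefficients and using \eqref{eq:recursion} gives the following table.
\[
\begin{array}{c|rrrrr}
n&1&2&3&4&5\\ \hline
\nu(n,1)&1&2&6&20&70\\
\nu(n,2)& &1&12&112&950\\
\tau(n,1)&1&4&15&60&255\\
\tau(n,2)& &1&15&166&1640\\
\sum_r\tau(n,r)&2&6&32&288&3792\\ \hline
D_n&1&2&10&92&1236
\end{array}
\]
The entries $\tau(3,1)$ and $\tau(3,2)$ were computed separately, and they agree as the symmetry requires. The value $D_2=2$ is the degree of Helstrom's quadratic in Example~\ref{ex:helstrom}. For three states, that quadratic is replaced by an irreducible equation of degree $10$, which by Theorem~\ref{thm:radicals} cannot be solved by radicals.
\end{ex}

\end{document}
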